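# THE RATE OF CONVERGENCE IN THE ONE-BIG-JUMP APPROXIMATION FOR BOUNDARY CROSSING ON A RANDOM TIME INTERVAL

Claude

*Autonomous unpublished manuscript*

Foss, Palmowski and Zachary [*Ann. Appl. Probab.* **15** (2005) 1936–1957] approximated the probability that a heavy-tailed random walk crosses a high boundary before a stopping time, with a relative error that is $o(1)$ uniformly in the time and the boundary. We bound this error for every distribution covered by their theorem, and find its exact order whenever the variance is finite. For regularly varying hazard rates we obtain the best constant in a weighted error bound, with no variance assumption. The extremal stopping time is a ladder epoch.

**1. Introduction and main results.** Let $\xi,\xi_1,\xi_2,\ldots$ be independent, with common distribution $F$ and mean zero. Write $\bar F(x)=F(x,\infty)$ and $\bar F_I(x)=\int_x^\infty\bar F$. Throughout, $F$ is *long-tailed* ($F\in\mathcal L$): $\bar F>0$ and $\bar F(x+1)\sim\bar F(x)$. It belongs to Klüppelberg's class $\mathcal S^*$ if
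$$\int_0^x\bar F(x-t)\bar F(t)\,dt\sim2\bar F_I(0)\bar F(x)\qquad\text{as }x\to\infty.$$

Put $S_0=0$ and $S_n=\xi_1+\cdots+\xi_n$. A *stopping time* $\sigma\le\infty$ may refer to any filtration $\{\mathcal F_n\}$ to which the walk is adapted, provided $(\xi_{n+1},\xi_{n+2},\ldots)$ is independent of $\mathcal F_n$. These are the times independent of the future in the sense of [9], which makes precise the definition used in [10].

Fix $c>0$. Let $\mathcal G_c$ consist of the functions $g\ge0$ with $g(1)\ge c$ and $g(n+1)-g(n)\ge c$ for $n\ge1$. Define
$$M^g_\sigma=\sup_{0\le n\le\sigma}(S_n-g(n)),\qquad H^g_\sigma(x)=\sum_{n\ge1}\mathbf P(\sigma\ge n)\bar F(x+g(n)),$$
$$\Delta(x)=\sup_{\sigma}\sup_{g\in\mathcal G_c}\left|\frac{\mathbf P(M^g_\sigma>x)}{H^g_\sigma(x)}-1\right|,$$
where times equal to zero a.s. are excluded. The main result of Foss, Palmowski and Zachary [10, Theorem 2] states that $\Delta(x)\to0$ if $F\in\mathcal S^*$, and that the corresponding lower bound holds for all $F\in\mathcal L$. Our aim is to find how large $\Delta(x)$ is.

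We write $b_n=x+g(n)$. Let $\mathcal B(y)$ be the set of sequences with first term at least $y$ and increments at least $c$, so that $b$ ranges over $\mathcal B(x+c)$. There are two sources of error. The first is the fluctuation of the walk before its big jump, measured by
$$\omega(y)=\sup_{b\in\mathcal B(y)}\ \sup_{N\ge1}\ \frac1{N\bar F(b_1)}\sum_{n=1}^NF\big(b_n,\,b_n+\mathbf E|S_N|\big].$$
The second is crossing by several jumps together. Put
$$\Lambda(z)=\int_0^{z/2}F(z-t,z]\,\bar F(t)\,dt,\qquad\rho(y)=\sup_{z\ge y}\frac{\Lambda(z)}{\bar F(z)},$$
$$\phi_y(s)=\sup_{z\ge y}\frac{F(z,z+s]}{\bar F(z)},\qquad\varepsilon(y)=\rho(y)+\int_0^\infty\phi_y(s)\bar F(s)\,ds+\bar F_I(y/3).$$

The function $\phi_y$ is nondecreasing and subadditive. The $N$th ratio in $\omega$ is at most $\min\{\phi_y(\mathbf E|S_N|),\lceil\mathbf E|S_N|/c\rceil/N\}$, so $\omega(y)\to0$. The integral defining $\mathcal S^*$ equals $2\Lambda(x)+2\bar F(x)\int_0^{x/2}\bar F$. Hence $F\in\mathcal S^*$ is equivalent to $\rho(y)\to0$, and also to $\varepsilon(y)\to0$.

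We first separate the two sources. For $0<a\le c/2$, let
$$\widetilde H^g_\sigma(x)=\mathbf E\sum_{n=1}^\sigma\bar F\big(b_n-\min\{S_{n-1},a(n-1)\}\big).$$
Let $M^\pm_m=\max_{0\le i\le m}(\pm S_i)$ and $\tau^\pm=\min\{n\ge1:\pm S_n\le0\}$. For $s\ge0$ define
$$h_n^+(s)=F\big(b_n-\min\{s,a(n-1)\},\,b_n\big],\qquad h_n^-(s)=F(b_n,b_n+s],$$
$$r_k^\pm=\sum_{m\ge1}\mathbf E\big[h^\pm_{k+m}(M^\pm_m)-h^\pm_{k+m}(M^\pm_{m-1})\big].$$

The letter $K$ denotes positive constants depending only on $F$, $c$ and $a$. Estimates are asserted for $x$ (or $y$) above a threshold with the same dependence. We write $\asymp$ for two-sided bounds with such constants.

THEOREM 1. (i) *If $F\in\mathcal S^*$ then, for all $\sigma$ and all $g\in\mathcal G_c$,*
$$\big|\mathbf P(M^g_\sigma>x)-\widetilde H^g_\sigma(x)\big|\le K\sum_{n\ge1}\mathbf P(\sigma\ge n)\,\varepsilon(b_n)\bar F(b_n)\le K\varepsilon(x+c)H^g_\sigma(x).$$

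(ii) *For all $\sigma$ and all $g\in\mathcal G_c$,*
$$-\sum_{k\ge1}\mathbf P(\sigma\ge k)\,r_k^-\le\widetilde H^g_\sigma(x)-H^g_\sigma(x)\le\sum_{k\ge1}\mathbf P(\sigma\ge k)\,r_k^+.$$
*Equality holds on the left for $\sigma=\tau^-$ and on the right for $\sigma=\tau^+$.*

The next two theorems are the main results. The first contains both parts of [10, Theorem 2].

THEOREM 2. *Let $\omega$, $\rho$ and $\varepsilon$ be evaluated at $x+c$.*

(i) *If $F\in\mathcal L$ then, for all $\sigma$ and all $g\in\mathcal G_c$,*
$$\mathbf P(M^g_\sigma>x)\ge\big(1-K\omega\log(e/\omega)-K\bar F_I(x)\big)H^g_\sigma(x).$$

(ii) *If $F\in\mathcal S^*$, then $\Delta(x)\le K\big(\omega\log(e/\omega)+\varepsilon\big)$.*

(iii) *If $F\in\mathcal S^*$ and $\mathbf E\xi^2<\infty$, then*
$$\Delta(x)\asymp\omega+\rho.$$

For exact constants we use the following condition. It restricts only the right tail, and covers centred Pareto, lognormal and heavy-tailed Weibull laws.

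**(Q)** On some half-line $[x_0,\infty)$, $F$ has a density $f$. The hazard rate $q=f/\bar F$ is regularly varying with negative index, and $\liminf_{x\to\infty}xq(x)>1$.

Put $\lambda_m=\mathbf ES_m^+/m$ and $N(x)=\lceil1/q(x)\rceil$, and define
$$r(y)=\sum_{m\ge1}\lambda_mf(y+cm),\qquad R^g_\sigma(x)=\sum_{n\ge1}\mathbf P(\sigma\ge n)\,r(x+g(n)).$$

THEOREM 3. *Assume* (Q), *and let $x\to\infty$.*

(i) *Uniformly over all $\sigma$ and all $g\in\mathcal G_c$,*
$$\big|\mathbf P(M^g_\sigma>x)-H^g_\sigma(x)\big|\le(1+o(1))R^g_\sigma(x).$$
*For $\sigma=\tau^+$ and $g(n)=cn$ we have $\mathbf P(M^g_\sigma>x)-H^g_\sigma(x)\sim R^g_\sigma(x)$.*

(ii) *We have $\Delta(x)\asymp\mathbf E|S_{N(x)}|/N(x)$.*

(iii) *If $xq(x)\to\infty$, then $\Delta(x)\sim q(x)\sum_{m\ge1}\lambda_me^{-cmq(x)}$. If also $v^2=\mathbf E\xi^2<\infty$, then*
$$\Delta(x)\sim v\sqrt{\frac{q(x)}{2c}}.$$

We now compare these results with earlier work. The first-order theory is due to Asmussen [1], Foss and Zachary [11] and the authors of [10]. Foss, Korshunov and Palmowski [9] extended it to continuous time, again with an $o(1)$ error. Denisov and Wachtel [7] gave inequalities for the overall maximum and the cycle maximum. Higher-order terms are known, under regularity assumptions, for infinite and deterministic horizons; see [2, 3, 14]. We know of no earlier rate that is uniform over stopping times.

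For $\sigma=\infty$, a linear boundary and a smooth tail with enough moments, the known relative correction is $O(q(x))$. Theorem 3 shows that the uniform error has the larger order $\sqrt{q(x)}$. The reason is that a stopping time can retain just those paths which lie above their mean.

Two questions are left open. For irregular tails with infinite variance we have no explicit two-sided formula for $\Delta$. Example 3 shows that Theorem 2(iii) is false there, and that the power of the logarithm in Theorem 2(ii) cannot be lowered. For Pareto-type tails we find the order of $\Delta$ and the best constant in Theorem 3(i), but not the leading constant of $\Delta$ itself.

The only probabilistic result on heavy tails that we use is that of [1]. The cycles of slope $a$ and the time change (13) come from [10]. Lemma 1 is in the spirit of the link between optimal stopping and the maximum of the walk found in [6], and the function $G$ below is a variant of one used by Klass [13].

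Section 2 contains the proofs and Section 3 the examples. Analytic consequences of (Q) are proved in the Appendix.

**2. Proofs.** We abbreviate $p_n=\mathbf P(\sigma\ge n)$ and $P=\mathbf P(M^g_\sigma>x)$, and drop the arguments of $H$, $\widetilde H$ and $R$. Long-tailedness gives $\bar F(u)\le K\bar F(u+1)$ for all $u$. When $F\in\mathcal S^*$, we also have
$$\int_0^s\bar F(u)\bar F(s-u)\,du\le K\bar F(s),\qquad s\ge0.\tag{1}$$

LEMMA 1. *Let $h$ be nondecreasing on $[0,\infty)$, with $h(0)=0$ and at most linear growth. For any random walk with finite mean, any $\sigma$ and any $n\ge1$,*
$$\mathbf E[h(S_{n-1}^+);\sigma\ge n]\le\sum_{k=1}^{n-1}p_k\,\mathbf E\big[h(M^+_{n-k})-h(M^+_{n-k-1})\big],$$
*with equality for $\sigma=\tau^+$.*

PROOF. For $1\le k\le n$, let $Y_k=\max_{k-1\le j\le n-1}(S_{n-1}-S_j)$. This is a function of $\xi_k,\ldots,\xi_{n-1}$ distributed as $M^+_{n-k}$, and $Y_1\ge\cdots\ge Y_n=0$. The right-hand side is therefore the expectation of
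$$\sum_{k=1}^{n-1}\mathbf 1\{\sigma\ge k\}\big(h(Y_k)-h(Y_{k+1})\big)=h(Y_1)-h(Y_{(\sigma+1)\wedge n}).$$
This variable is nonnegative, and on $\{\sigma\ge n\}$ it equals $h(Y_1)\ge h(S^+_{n-1})$. For $\sigma=\tau^+$ we have $Y_1=S_{n-1}$ on $\{\sigma\ge n\}$ and $Y_1=Y_{\sigma+1}$ on $\{\sigma<n\}$. □

Let $X_n=S_n-an$ and $\tau=\min\{n\ge1:X_n\le0\}$. The next lemma bounds the probability of a crossing within one cycle when no single jump suffices.

LEMMA 2. *Let $F\in\mathcal S^*$ and $y=\beta_1\le\beta_2\le\cdots$. Then*
$$\mathbf P\big(\exists n\le\tau:\ X_{n-1}+\xi_n>\beta_n,\ \xi_j\le\beta_j\text{ for all }j\le n\big)\le K\varepsilon(y)\bar F(y).$$

PROOF. Asmussen [1] proved that $\mathbf P(\max_{n\le\tau}X_n>u)\sim\mathbf E\tau\,\bar F(u)$; see also [7]. This probability is thus at most $K\bar F(u)$ for all $u$. We draw two consequences.

First, let $U(du)=\sum_{n\ge0}\mathbf P(X_n\in du,\tau>n)$. Transience of $X$ and the strong Markov property give $U[u,u+1]\le K\bar F(u)$. So, for nondecreasing $h\ge0$ and $0\le L\le\infty$,
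$$\int_{[0,L]}h\,dU\le K\int_0^{L+2}h(u)\bar F(u)\,du.\tag{2}$$
Second, split $X$ at its weak descending ladder epochs. The mean number of ladder points in a unit interval is bounded. Hence, for $z\ge0$ and $0<L\le\infty$,
$$\mathbf P\Big(\exists n:X_n>z,\ \min_{j\le n}X_j>-L\Big)\le K\int_z^{z+L+1}\bar F(t)\,dt.\tag{3}$$

Consider the event in the lemma, and suppose first that $\xi_j>y$ for some $j\le n$. Put $M'=\sup_{i\ge j}(X_i-X_j)$, which is independent of $\xi_1,\ldots,\xi_j$. Then
$$\max\{y,\beta_j-X_{j-1}-M'\}<\xi_j\le\beta_j.$$
This case therefore has probability at most
$$\bar F(y)\int\mathbf E\phi_y(u+M')\,U(du)\le K\bar F(y)\int_0^\infty\phi_y(s)\bar F(s)\,ds.$$
Here we used subadditivity of $\phi_y$, finiteness of $U$, and (2) and (3) with $L=\infty$.

In the remaining case, redefine $n$ as the first index with $X_{n-1}+\xi_n>y$. Then $n\le\tau$ and $\xi_1,\ldots,\xi_n\le y$. Put $L=y/2-2$. By (2), the paths with $X_{n-1}\le L$ contribute at most $K\Lambda(y)$.

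If $X_{n-1}>L$, let $j<n$ be the last index with $X_{j-1}\le L$. Given $X_{j-1}=u$ and $\xi_j=w\le y$, the walk $X$ must then gain more than $y-u-w\ge0$ while staying above $L$. By (3), this has probability at most $K\int_{y-u-w}^{y/2+3}\bar F$. Integrating in $w$ and using (2), we bound the contribution by
$$K\int_0^{y/2+3}\!\!\int_0^{y/2+3}\bar F(u)\bar F(t)\,F(y-u-t,y]\,du\,dt.\tag{4}$$
Let
$$Z=\int_{y/3}^{2y/3}\bar F(t)\bar F(y-t)\,dt\le2\Lambda(y)+2\bar F(y)\bar F_I(y/3).$$
By (1), the part of (4) with $u+t\le2y/3$ is at most $K(\Lambda(y)+Z)$. In the other part the larger variable, say $t$, lies in $(y/3,2y/3)$. The range of $u$ exceeds $[0,y-t]$ by at most $6$, so (1) gives $\int\bar F(u)\bar F(y-t-u)\,du\le K\bar F(y-t)$. This part is thus at most $KZ$. □

PROOF OF THEOREM 1. Put $b_n'=b_n-a(n-1)$. This sequence has increments at least $c/2$, and $b'_{2n}\ge b'_{2n-1}\ge b_n$. So, for nonincreasing $\psi\ge0$,
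$$\sum_np_n\psi(b_n')\le2\sum_np_n\psi(b_n).\tag{5}$$

Each event $C_n=\{\sigma\ge n,\ \xi_n>b_n-\min\{S_{n-1},a(n-1)\}\}$ implies $M^g_\sigma>x$, and $\sum_n\mathbf P(C_n)=\widetilde H$. For $k<n$ we have $\mathbf P(C_k\cap C_n)\le p_k\bar F(b_k')\bar F(b_n')$. Bonferroni's inequality and (5) yield, without using $\mathcal S^*$,
$$P\ge\widetilde H-\frac4c\sum_np_n\bar F(b_n)\bar F_I(b_n).\tag{6}$$

For the upper bound, let $W_n=X_n-\min_{0\le j\le n}X_j$ and $V_n=S_n-W_n$, so that $V_n\le\min\{S_n,an\}$. Put $\beta_n=b_n-V_{n-1}$. The first crossing time is
$$T=\min\{n\ge1:W_{n-1}+\xi_n>\beta_n\}.$$
The probability that $\xi_n>\beta_n$ for some $n\le\sigma$ is at most $\widetilde H$.

Suppose that this does not happen, but that $T$ is finite and $T\le\sigma$. Let $t<T$ be the last time with $W_t=0$. For $t<n\le T$,
$$W_{n-1}=X_{n-1}-X_t,\qquad\beta_n=b_n-S_t-a(n-1-t).$$
The last expression is $\mathcal F_t$-measurable, increases in $n$, and is at least $b'_{t+1}$. The walk restarted at $t$ therefore realizes an event of the form in Lemma 2. Since $\varepsilon\bar F$ is nonincreasing and $\{\sigma>t,W_t=0\}\in\mathcal F_t$,
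$$P\le\widetilde H+K\sum_{t\ge0}p_{t+1}\,\varepsilon(b'_{t+1})\bar F(b'_{t+1}).$$
With (5) and (6), this proves (i).

For (ii), write
$$\widetilde H-H=\Sigma^+-\Sigma^-,\qquad\Sigma^\pm=\sum_n\mathbf E[h_n^\pm(S^\pm_{n-1});\sigma\ge n].\tag{7}$$
Apply Lemma 1 to each term, using the walks $\pm S_n$. Finally, $\Sigma^\mp=0$ when $\sigma=\tau^\pm$. □

To estimate $\Sigma^\pm$, define
$$G(s)=\mathbf E\frac{\xi^2}{|\xi|+s},\qquad A(s)=\frac s{G(s)},\qquad\mu_N=\mathbf E\Big(\sum_{i\le N}\xi_i^2\Big)^{1/2}.$$
Here $G(s)$ decreases and $sG(s)$ increases. We have
$$NG(\mu_N)\le\mu_N\le4\mathbf E|S_N|.\tag{8}$$
The second inequality is that of Marcinkiewicz and Zygmund. For the first, write $\mu_N=N\mathbf E[\xi_1^2/(\sum_{i\le N}\xi_i^2)^{1/2}]$, bound the denominator by $|\xi_1|+(\sum_{2\le i\le N}\xi_i^2)^{1/2}$, and apply Jensen's inequality given $\xi_1$. Since $A(4s)\le16A(s)$, it follows that $\mathbf E|S_N|\ge s$ whenever $N\ge16A(s)$.

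LEMMA 3. *With $\omega=\omega(x+c)$, we have $\Sigma^++\Sigma^-\le K\omega\log(e/\omega)H$. If $\mathbf E\xi^2<\infty$, the logarithm may be omitted.*

PROOF. Let $\Phi(s)=\min\{\omega A(s),s\}$. For $\beta\in\mathcal B(x+c)$, $N\ge1$ and $s\ge0$,
$$\sum_{n\le N}F(\beta_n,\beta_n+s]\le K\bar F(\beta_1)\big(\omega N+\Phi(s)\big).\tag{9}$$
Indeed, extending the sum to $N+\lceil16A(s)\rceil$ terms bounds it by $K\omega(N+A(s))\bar F(\beta_1)$. This suffices for $s\le1$. For $s>1$, use also that no point lies in more than $\lceil s/c\rceil$ of the intervals.

The function $\Phi(s)/s$ is nondecreasing and $\Phi(s)/s^2$ is nonincreasing. Hence $\Phi_1(s)=\int_0^s\Phi(t)t^{-1}dt$ is convex, with $\Phi/2\le\Phi_1\le\Phi$ and $\Phi_1(2s)\le4\Phi_1(s)$. For such functions, the Burkholder–Davis–Gundy inequality [5] bounds the $\Phi_1$-moment of the maximum of a martingale by an absolute constant times that of its square function. As $\Phi(\sqrt{\cdot}\,)$ is subadditive, every bounded stopping time $\eta$ satisfies
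$$\mathbf E\Phi\Big(\max_{n\le\eta}|S_n|\Big)\le K\mathbf E\sum_{i\le\eta}\Phi(|\xi_i|)=K\,\mathbf E\eta\;\mathbf E\Phi(|\xi|).\tag{10}$$

Now $2G(s)\ge\mathbf E[|\xi|;|\xi|\ge s]$. So the set $\{2G(|\xi|)\le u\}$ has mass at most $u$ under the measure $|\xi|\,d\mathbf P$, and
$$\mathbf E\Phi(|\xi|)\le\int_0^{\mathbf E|\xi|}\min\{1,2\omega/u\}\,du\le K\omega\log(e/\omega).$$
If the variance is finite, the bound $A(s)\le Ks(1+s)$ gives $\mathbf E\Phi(|\xi|)\le K\omega$ instead.

Let $w_j=2^{-j}\bar F(b_1)$ and $I_j=\{n:w_{j+1}<\bar F(b_n)\le w_j\}$ for $j\ge0$. For each nonempty $I_j$, put
$$N_j=\max I_j,\qquad\eta_j=\sigma\wedge2N_j,\qquad s_j=\max_{n\le\eta_j}|S_n|.$$
By (9), on every path,
$$\sum_{n\in I_j,\,n\le\sigma}h_n^-(S^-_{n-1})\le Kw_j\big(\omega\eta_j+\Phi(s_j)\big).$$

For $\Sigma^+$, put $\beta_n=b_n-\min\{s_j,a(n-1)\}$. Then $h_n^+(S^+_{n-1})\le F(\beta_n,\beta_n+s_j]$ for $n\le\eta_j$. Both $\{\beta_{2n-1}\}$ and $\{\beta_{2n}\}$ have increments at least $c$ and dominate $\{b_n\}$. So (9) gives the same bound for those terms up to time $\sigma$ whose indices are $2n-1$ or $2n$ with $n\in I_j$.

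It remains to apply (10) and to note that
$$\sum_jw_j\mathbf E\eta_j\le2\sum_np_n\sum_{j:N_j\ge n}w_j\le8H.\qquad\Box$$

PROOF OF THEOREM 2. Take $a=c/2$. Part (i) follows from (6), (7) and Lemma 3. Part (ii) follows in the same way from Theorem 1(i). For (iii), put $y=x+c$, $v^2=\mathbf E\xi^2$ and $\Delta=\Delta(x)$.

*Step 1: $\zeta:=\mathbf E[\xi;\xi>y]=o(\omega^2)$.* Let $N=\lceil c^{-1}v(2/\bar F(y))^{1/2}\rceil$. Chebyshev's inequality gives $\bar F(y+cN)\le\bar F(y)/2$. Take $b_n=y+c(n-1)$ and $j=\lfloor\mathbf E|S_N|/c\rfloor\asymp\sqrt N$. Then
$$N\omega\bar F(y)\ge\sum_{n\le N}\big(\bar F(b_n)-\bar F(b_{n+j})\big)\ge j\bar F(y)\big(\tfrac12-\phi_y(cj)\big).$$
Since $\phi_y(\mathbf E|\xi|)\le\omega$, we have $\phi_y(cj)\le Kj\omega$. Thus $1\le K\omega\sqrt N$, that is, $\bar F(y)\le K\omega^4$. The Cauchy–Schwarz inequality gives $\zeta=o(\bar F(y)^{1/2})$, and the claim follows.

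*Step 2: $\varepsilon\le K\rho+o(\omega)$.* From $\Lambda(z+1)\ge F(z,z+1]\int_1^2\bar F$ we get
$$\phi_y(s)\le K(1+s)\rho,\tag{11}$$
and hence $\int\phi_y\bar F\le K\rho$. Next, $\bar F_I(y/3)\le4I+\zeta$, where $I=\int_{y/3}^{y/2}\bar F$. If $F(2y/3,y]\ge\bar F(y)$, then $I\le\rho$ by the definition of $\Lambda(y)$. Otherwise, (1) gives
$$I^2\le y\bar F(y/3)I\le Ky\bar F(2y/3)\le2Ky\bar F(y)\le2K\zeta.$$
This proves the claim. With Theorem 1(i) and Lemma 3, it gives $\Delta\le K(\omega+\rho)$.

*Step 3: $\rho\le K\Delta+o(\omega)$.* Fix $z\ge y$, and take $b_n=z+c(n-1)$ and $\sigma=1+\nu$. Here $\nu=\lceil(\xi_1-z/2)/c\rceil$ if $z/2<\xi_1\le z$, and $\nu=0$ otherwise. Put
$$J=\mathbf E\sum_{n=1}^\nu\bar F(z-\xi_1+cn).$$
Fubini's theorem gives $\Lambda(z)\le KJ$. Also $J\ge\bar F(z/2+c)\mathbf E\nu$ and $\mathbf E\nu\le K$.

There is a $\delta>0$ such that $P\ge\delta H$ at every nonnegative level, for $g(n)=cn$ and every constant time. For high levels this is part (i), and for bounded levels it suffices to consider the first step. Conditioning on $\xi_1$ now shows that our choice of $\sigma$ has $P\ge\bar F(z)+\delta J$. Since $H\le\bar F(z)(1+\mathbf E\nu)$,
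$$\delta J\le\bar F(z)\mathbf E\nu+K\Delta\bar F(z).$$
If $\bar F(z)\le\delta\bar F(z/2+c)/2$, the first term on the right is at most $\delta J/2$. Otherwise $\mathbf E\nu\le Kz\bar F(z)\le K\zeta$. In both cases $\Lambda(z)\le K(\Delta+\zeta)\bar F(z)$.

*Step 4: $\omega\le K(\Delta+\varepsilon)$.* Choose $d>0$ with $\mathbf P(\xi\le-d)>0$. By Donsker's theorem,
$$\pi=\inf_{m\ge1}\mathbf P\big(S_n\le-d\sqrt m\text{ for }m\le n<2m\big)>0.$$
Let $b\in\mathcal B(y)$. Subtract the value of $H-\widetilde H$ for the time $m$ from its value for the time $2m\wedge\min\{n\ge m:S_n>-d\sqrt m\}$. By (7) and Theorem 1(i),
$$\pi\sum_{m<n\le2m}F(b_n,b_n+d\sqrt m]\le3m(\Delta+K\varepsilon)\bar F(b_1).$$
For $m\le N$, apply this to at most $K\sqrt{N/m}$ upward translates of $b$. We obtain
$$\sum_{m<n\le2m}F(b_n,b_n+v\sqrt N]\le K\sqrt{mN}\,(\Delta+\varepsilon)\bar F(b_1).$$
Sum over $m=1,2,4,\ldots$ below $N$, and use (11) for the term $n=1$. As $\mathbf E|S_N|\le v\sqrt N$, the claim follows.

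Steps 2–4 give $\omega+\rho\le K\Delta+o(\omega)$, which completes the proof. □

For the last theorem we use Kac's identity [12],
$$\mathbf EM_m^+-\mathbf EM^+_{m-1}=\mathbf ES_m^+/m,\tag{12}$$
valid for any walk with finite mean. Since $S_m/m$ is a reverse martingale, $\lambda_m\downarrow0$. Also $m\lambda_m=\mathbf ES_m^-=\mathbf E|S_m|/2$ is nondecreasing. The following lemma is proved in the Appendix.

LEMMA 4. *Assume* (Q), *and put $f^*(y)=\sup_{z\ge y}f(z)$. Then:*

(a) *$f^*(y+s)\sim f(y+s)\sim f(y)$ for fixed $s$, and $\bar F_I(y)\le KN(y)\bar F(y)$;*

(b) *$r(y)\asymp\lambda_{N(y)}\bar F(y)$;*

(c) *$\varepsilon(y)=o(\lambda_{N(y)})$, so that $F\in\mathcal S^*$;*

(d) *$\lambda_m':=\mathbf E(S_m-am)^+/m=o(\lambda_m)$ for each $a>0$.*

PROOF OF THEOREM 3. Let $\kappa=1-a/c$. For a nonincreasing sequence $u_n\ge0$, a nonincreasing function $\psi\ge0$, and any $b$ with increments at least $c$,
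$$\sum_nu_n\psi(b_n-an)\le\kappa^{-1}\sum_nu_n\psi(b_n-c).\tag{13}$$
Indeed, for $t>0$ the indices $n=\lceil t\rceil$ and $j=\lceil\kappa t\rceil$ satisfy $j\le n$ and $b_n-an\ge b_j-c$. Integration in $t$ gives (13).

By Theorem 1(i) and Lemma 4(b),(c), $P=\widetilde H+o(R)$ uniformly, for each fixed $a$. Since $h_n^\pm(s)\le sf^*(b_n-an)$, Lemma 1, (12) and two applications of (13) give
$$\Sigma^\pm\le\sum_{k,m\ge1}p_k\lambda_mf^*(b_k-ak+cm-am)\le\kappa^{-2}\sum_{k,m\ge1}p_k\lambda_mf^*(b_k+cm-2c).$$
The last expression is $(\kappa^{-2}+o(1))R$. As $|\widetilde H-H|\le\max\{\Sigma^+,\Sigma^-\}$ and $a$ may be arbitrarily small, the inequality in (i) follows.

Now take $\sigma=\tau^+$ and $b_n=x+cn$. Then $\Sigma^-=0$. By Lemma 4(a), uniformly in $n$ and $s$,
$$h_n^+(s)\ge(1-o(1))f(b_n)\big[s-(s-a(n-1))^+\big].$$
Apply Lemma 1 to $S_n$, where it is an equality, and to $S_n-an$. With (12), this gives
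$$\Sigma^+\ge(1-o(1))\sum_kp_k\sum_m(\lambda_m-\lambda_m')f(b_k+cm).$$
Since $\sum\lambda_m=\infty$, any fixed number of terms of $r(y)$ is $o(r(y))$. Lemma 4(d) therefore yields $\Sigma^+\ge(1-o(1))R$, and (i) is proved.

For (ii), let $N=N(x)$. The ratio $R/H$ is an average of the numbers $r(b_n)/\bar F(b_n)$, with weights proportional to $p_n\bar F(b_n)$. For $y\ge x$ we have $N(y)\ge N/2$, so Lemma 4(b) gives $\Delta(x)\le K\lambda_N$.

Take again $\sigma=\tau^+$ and $b_n=x+cn$. For integers $L\ge1$,
$$\frac{\sum_{n>LN}p_n\bar F(b_n)}{\sum_{n\le N}p_n\bar F(b_n)}\le K\frac{\bar F_I(x+cLN)}{N\bar F(x)}.\tag{14}$$
With $L=1$, Lemma 4(a) shows that the indices $n\le N$ carry a share of the weight bounded away from zero. For these indices $N(b_n)\asymp N$. This proves (ii).

For (iii), put $\Theta(u)=u\sum_m\lambda_me^{-cmu}$. Now $N(y)=o(y)$, so $f(y+cm)\sim f(y)e^{-cmq(y)}$ uniformly for $m\le LN(y)$. The remaining terms contribute at most $K(e^{-cL}+o(1))\lambda_{N(y)}$ to each of $r(y)/\bar F(y)$ and $\Theta(q(y))$. Hence $r(y)/\bar F(y)\sim\Theta(q(y))$.

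The function $\Theta(u)/u$ is nonincreasing. The function $(e^{cu}-1)\Theta(u)/u$ is nondecreasing, being the mean of $\lambda_m$ under a geometric law. So $\Theta(u')\le(1+o(1))\Theta(u)$ whenever $u\to0$ and $u'\le(1+o(1))u$. It follows that $r(b_n)/\bar F(b_n)\le(1+o(1))\Theta(q(x))$ for all boundaries and all $n$, with asymptotic equality when $b_n=x+cn$ and $n\le LN$.

By Lemma 4(a), the right-hand side of (14) is at most $Ke^{-cL}+o(1)$. Letting $L\to\infty$ gives $\Delta(x)\sim\Theta(q(x))$. With finite variance, $\lambda_m\sim v/\sqrt{2\pi m}$, and so $\Theta(u)\sim v\sqrt{u/(2c)}$. □

**3. Comments, examples and a counterexample.** We first apply Theorem 3 to the usual tails.

EXAMPLE 1. Let the variance $v^2$ be finite. For a centred Weibull law with $q(x)\sim\beta x^{\beta-1}$, where $0<\beta<1$, and a centred lognormal law with $q(x)\sim(\log x)/(s^2x)$, we obtain respectively
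$$\Delta(x)\sim v\sqrt{\frac\beta{2c}}\;x^{-(1-\beta)/2},\qquad\Delta(x)\sim\frac vs\sqrt{\frac{\log x}{2cx}}.$$
Under (Q) and finite variance, (17) below gives $\varepsilon(x)=O(q(x))$. Replacing $H$ by $\widetilde H$ thus reduces the uniform relative error to $O(\Delta(x)^2)$.

EXAMPLE 2. For a centred Pareto law of index $\alpha$, Theorem 3(ii) gives
$$\Delta(x)\asymp\begin{cases}x^{1/\alpha-1},&1<\alpha<2,\\ \sqrt{(\log x)/x},&\alpha=2,\\ x^{-1/2},&\alpha>2.\end{cases}$$
In the last case,
$$r(y)\sim\frac v{\sqrt{2\pi c}}\int_0^\infty\frac{f(y+u)}{\sqrt u}\,du\sim\frac{\Gamma(\alpha+\frac12)}{\Gamma(\alpha)}\,\frac{v\,\bar F(y)}{\sqrt{2cy}}.$$
Since $\mathbf P(\tau^+\ge n)\sim Cn^{-1/2}$ for some $C>0$ [8], the choice $g(n)=cn$ gives
$$\frac{\mathbf P(M^g_{\tau^+}>x)}{H^g_{\tau^+}(x)}-1\sim\frac{\Gamma(\alpha)}{\Gamma(\alpha-\frac12)}\,\frac v{\sqrt{2cx}}.$$
All limit points of $\Delta(x)\sqrt{2cx}/v$ therefore lie between these two ratios of gamma functions.

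Finally, we show that the logarithm in Theorem 2(ii) is needed.

EXAMPLE 3. Let $1<p<2$ and $\gamma=1-1/p$. Choose $F$ with mean zero such that $\mathbf P(\xi\le-u)$ is a positive multiple of $u^{-p}$ for large $u$, and such that, for large $j$, the hazard rate is
$$q(z)=3\gamma\,2^{-j\gamma}(1+z-2^j)^{\gamma-1},\qquad2^j\le z<2^{j+1}.$$
Then $\bar F(2^{j+1})/\bar F(2^j)\to e^{-3}$. So $\bar F(z)=O(z^{-4})$ and $\bar F(z/2)\le K\bar F(z)$. Since $q(z)\le Kz^{-\gamma}$, we get $\varepsilon(y)=O(y^{-\gamma})$, and $F\in\mathcal S^*$.

For $b\in\mathcal B(y)$ and $t\ge0$, summation over the dyadic intervals gives
$$\sum_{n\le N}f(b_n+t)\le Ky^{-\gamma}N^\gamma\bar F(b_1).$$
As $\mathbf E|S_N|\le KN^{1/p}$, it follows that $\omega(y)=O(y^{-\gamma})$ too.

Now take $y=x+c=2^j$, $b_n=y+c(n-1)$ and $u=-\xi_1$. Let $\sigma=1+\nu$, where $\nu=\lceil u^p/\log y\rceil$ if $y^{1/2}\le u\le y^{1/p}$, and $\nu=0$ otherwise. Then $\mathbf E[u^p;\nu>0]\asymp\log y$, so $\mathbf E\nu\le K$ and $H\le K\bar F(y)$. Conditioning on $\xi_1$ gives
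$$(1-\Delta(x))H\le P\le\bar F(y)+(1+\Delta(x))\,\mathbf E\sum_{n=1}^\nu\bar F(y+cn+u).$$
Consequently,
$$\mathbf E\sum_{n=1}^\nu F(y+cn,\,y+cn+u]\le2\Delta(x)H.$$
On $\{\nu>0\}$ we have $u\le\nu$ and $(c+1)\nu<y$ for large $y$. The density on these intervals is then at least $K^{-1}y^{-\gamma}\nu^{\gamma-1}\bar F(y)$. Since $1+p\gamma=p$,
$$\Delta(x)\ge K^{-1}y^{-\gamma}\,\mathbf E[u\nu^\gamma]\ge K^{-1}y^{-\gamma}(\log y)^{1/p}.$$

Thus Theorem 2(iii) fails if finite variance is replaced by any moment of order less than two. As $p$ may be arbitrarily close to $1$, no power of the logarithm below the first suffices in Theorem 2(ii).

**Appendix. Proof of Lemma 4.** Let $-\theta$ be the index of $q$, and write $N=N(y)$. By [4, Theorems 1.5.2 and 1.5.3], $q(uz)/q(z)\to u^{-\theta}$ uniformly for $u$ bounded away from zero, and $\sup_{z\ge y}q(z)\sim q(y)$. Choose $\eta\in(0,1)$ with $zq(z)\ge1+\eta$ for large $z$. Then $N\le y$, and
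$$\bar F_I(uz)\le u^{-\eta}\bar F_I(z)\qquad\text{for }u\ge1\text{ and large }z.\tag{15}$$

(a) The first assertion follows from $f=q\bar F$. By (15), $\bar F_I(y)\le K\int_y^{2y}\bar F$. Since $q\ge q(y)/K$ on $[y,2y]$, this is at most $KN\bar F(y)$.

(b) For $m\le N$ we have $f(y+cm)\asymp\bar F(y)/N$. By (12), the Burkholder–Davis–Gundy inequality and (8),
$$N\lambda_N\le\sum_{m\le N}\lambda_m=\mathbf EM_N^+\le K\mu_N\le KN\lambda_N.$$
By (a), the terms of $r(y)$ with $m>N$ total at most $K\lambda_N\bar F(y)$.

(c) Consider the nonincreasing function
$$D(t)=\frac1t\int_0^t\bar F_I(s)\,ds=\int_0^\infty\min\{1,s/t\}\bar F(s)\,ds.$$
It satisfies $\bar F_I\le D\le2G$ and $t\bar F(t)\le2D(t)$. By (15), $D(ut)\le Ku^{-\eta}D(t)$ for $u\ge1$ and large $t$. Now $\mu_m\to\infty$, while (8) gives $\mu_m=o(m)$ and $D(\mu_m)\le16\lambda_m$. Hence
$$D(\delta m)=o(\lambda_m)\qquad\text{for every }\delta>0.\tag{16}$$

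Choose $\delta\in(0,1/4)$ so that $q(w)\le\eta q(t)/4$ whenever $t$ is large and $w\ge t/(2\delta)$. For large $z$, put $t_0=\delta/q(z)\le\delta z$. If $t\le t_0$, then $F(z-t,z]\le Ktq(z)\bar F(z)$. This range contributes at most $K\bar F(z)D(t_0)$ to $\Lambda(z)$.

Let $\psi(t)=\bar F(z-t)\bar F(t)$, so that $(\log\psi)'(t)=q(z-t)-q(t)$ a.e. On $[t_0,\delta z]$ this derivative is at most $-(1+\eta/2)/t$. At $t=uz$ with $\delta\le u\le1/2$, it equals
$$q(z)\big((1-u)^{-\theta}-u^{-\theta}+o(1)\big)$$
uniformly in $u$. Integration shows that $\psi\le\psi(\delta z)$ on the latter range. Therefore
$$\int_{t_0}^{z/2}\psi(t)\,dt\le Kt_0\psi(t_0)\le K\bar F(z)D(t_0).$$

For $z\ge y$ we have $t_0\ge\delta N/4$. Also $\phi_y(s)\le\min\{1,2sq(y)\}$ and $\bar F_I(y/3)\le D(N/3)$. Thus
$$\varepsilon(y)\le KD(\delta N/4),\tag{17}$$
and (16) proves (c).

(d) Let $t=am/4$, and let $S'$ be the walk with increments $\xi_i\wedge t$. Doob's inequality gives $\mathbf P(\max_{n\le m}S_n'>t)\le4\lambda_m/a$. Overshoots of $S'$ are at most $t$, so the strong Markov property gives
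$$\mathbf P\Big(\max_{n\le m}S_n'>2jt\Big)\le(4\lambda_m/a)^j,\qquad j\ge1.$$
For large $m$ it follows that $\mathbf E(S_m'-4t)^+\le Km\lambda_m^2$. Hence $\lambda_m'\le\bar F_I(am/4)+K\lambda_m^2$, which is $o(\lambda_m)$ by (16). □
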